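\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\bL}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sX}{{\mathsf X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\ov}{\overline}
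\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title[The forgetful map in equivariant cobordism]
{The forgetful map in equivariant cobordism for linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a linear algebraic group over a field of characteristic zero.
Krishna showed that the map
$\Omega^G_*(X)\otimes_{\Omega^*(BG)}\bL\to\Omega_*(X)$ is an isomorphism if $G$
is a split torus, and expected the same for every $G$ with rational
coefficients. For every coefficient ring, we classify the groups for which this
map is always surjective and those for which it is always injective. The groups
need not be connected, reductive or split. In particular, the expected
statement holds exactly for the connected groups of inner type.

We also give exact formulae for the integral exponents of the kernel and the
cokernel, and determine their prime factors. For a split group, the exponent of
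the cokernel is the torsion index. In general, the torsion index annihilates
neither the kernel nor the cokernel.
\end{abstract}
\maketitle

\section{Introduction}
Throughout this paper, $k$ is a field of characteristic zero and $G$ is a
linear algebraic $k$-group. The equivariant cobordism $\Omega^G_*(X)$ of a
$G$-scheme $X$ was constructed by Krishna \cite{Kr1} and by Heller and
Malag\'on-L\'opez \cite{HML} from the theory of Levine and Morel \cite{LM}. It
is a module over the ring $S(G)=\Omega^*(BG)$, which is augmented over the
Lazard ring $\bL$. Forgetting the action gives a map
\[
\ov r^G_X:\Omega^G_*(X)\otimes_{S(G)}\bL\to\Omega_*(X).
\]
The main theorem of \cite{Kr2} (Theorem~3.4 there) says that $\ov r^G_X$ is an
isomorphism if $G$ is a split torus. In \cite[Remark~3.5]{Kr2}, Krishna
expects the same for all linear algebraic groups with rational coefficients.
He proves rational surjectivity for connected groups
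\cite[Theorem~8.5]{Kr2}.

Several related results are known for split reductive groups. Free actions are
treated rationally in \cite{Kr3}, and flag varieties are treated in \cite{KK}
after inverting the torsion index. The analogue for Chow groups is due to Brion
\cite{Brion} with rational coefficients, and is studied in \cite{Kr4} with the
torsion index inverted. For $K$-theory, see Merkurjev \cite{Mer}, who also
gives a criterion for surjectivity for non-split groups, and Graham
\cite{Graham}. For quasi-trivial tori, a version for Chow groups modulo norms
is proved in \cite{AG}.

We settle the question for all groups and for coefficients in any non-zero
commutative ring $\Lambda$. The answer involves three invariants of $G$. The
first is Grothendieck's {\sl torsion index} $\tau(G)$, the greatest common
divisor of the degrees of the field extensions which trivialize a generic
$G$-torsor. The second is the greatest common divisor $d(G)$ of the degrees of
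the finite extensions of $k$ which split the identity component $G^0$. The
third is the action of the Galois group and of the component group on the
weight lattice of $G^0$. We say that $G$ is {\sl of inner type} if both act
trivially. Theorems~\ref{thm:surj} and~\ref{thm:inj} state that
\[
\begin{array}{lcl}
\ov r^G_X \text{ is surjective for all } X & \Longleftrightarrow &
G \text{ is connected and } \tau(G)\in\Lambda^\times,\\[3pt]
\ov r^G_X \text{ is injective for all } X & \Longleftrightarrow &
G \text{ is of inner type and } \tau(G)d(G)\in\Lambda^\times.
\end{array}
\]
Thus the expected rational statement holds exactly for the connected groups of
inner type, and it fails for every non-split torus. The integral statement of
\cite[Theorem~3.4]{Kr2} holds exactly for the split groups whose semisimple
part is a product of special linear and symplectic groups
({\sl cf.} Corollary~\ref{cor:iso}).

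We next measure the failure with integral coefficients.
Theorem~\ref{thm:ann} expresses the least integers $\kappa(G)$ and $\theta(G)$
which annihilate all the kernels and all the cokernels, respectively, in terms
of one compactification of $G$. Each is attained on a single smooth variety.
Theorem~\ref{thm:exp} determines their prime factors and shows that
$\theta(G)=\tau(G)$ for split groups. One might hope that $\tau(G)$ is the
exponent whenever the exponent has the same prime factors as $\tau(G)$. This is
false for both exponents. We show that $9$ divides $\kappa(PGL_3)$, and we
construct a torus with $\tau(G)=2$ for which $4$ divides $\theta(G)$. We do not
evaluate the two exponents numerically for every group.

The main step towards surjectivity is Theorem~\ref{thm:zero}. It says that the
zero-cycles of degree zero on a smooth compactification of a connected group
are trivial away from the torsion index. Such a group need not be rational, and
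the proof uses no classification. The necessity of the conditions for
injectivity comes from a test variety and from the Tits algebras of $G$.

The proof of \cite[Theorem~3.4]{Kr2} uses the exactness in the middle of the
equivariant localization sequence. The published arguments for this exactness
are incomplete, as explained in the introduction of \cite{KR}. We do not use
it, and we include a proof of the torus case.

\section{Equivariant cobordism modulo the augmentation ideal}
In this section we fix the notation and express the source of $\ov r^G_X$ in
terms of ordinary cobordism.

\medskip\noindent
{\bf Notations.} Schemes are quasi-projective over $k$, and a $G$-scheme is
assumed to have an equivariant ample line bundle. The identity of $G$ is $e$.
A group is {\sl split} if it is connected and has a split maximal torus. Unless
we say otherwise, $\Omega_*$, $\CH_*$ and $\bL$ are tensored with $\Lambda$.
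From \cite{LM} we use the right exact localization sequence, homotopy
invariance, the projective bundle formula, and the isomorphisms
$\Omega_*(k)=\bL$ and $\Omega_*\otimes_{\bL}\Lambda=\CH_*$. We have
$\Omega_i=0$ for $i<0$ and $\Omega_0=\CH_0$. Upper indices denote codimension.

\subsection{Basic operations}
A {\sl good pair} $(V,U)$ is a representation $V$ of $G$ with an invariant open
subset $U$ on which $G$ acts freely with quasi-projective quotient. Choose good
pairs $(V_j,U_j)$ with $V_{j+1}=V_j\oplus W_j$ and
$U_j\times W_j\subset U_{j+1}$, such that the codimension of $V_j\setminus U_j$
tends to infinity. Then
\[
\Omega^G_i(X)=\varprojlim_j\ \Omega_{i+\dim U_j-\dim G}(X\times^GU_j),
\qquad \Omega^G_*(X)=\bigoplus_i\Omega^G_i(X).
\]
Two choices give isomorphic pro-systems ({\sl cf.} \cite[\S3]{HML}), so this
makes sense for every $\Lambda$. For $\Lambda=\Q$ it is the convention of
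\cite{Kr2}. The transition maps are surjective, and hence so is
$\Omega^G_*(X)\to\CH^G_*(X)$.

Projective push-forwards, l.c.i.\ pull-backs, exterior products and Chern
classes are induced from the terms of the system. They are $S(G)$-linear and
commute with the forgetful map. An equivariant map from $X$ to a smooth scheme
$M$ makes $\Omega^G_*(X)$ an $\Omega^*_G(M)$-module, and the projection formula
holds. Let $I_G$ be the kernel of $S(G)\to\bL$ and put
\[
Q^G_*(X)=\Omega^G_*(X)/I_G\Omega^G_*(X)=\Omega^G_*(X)\otimes_{S(G)}\bL .
\]
All these operations descend to $Q^G_*$. We often write $\ov r$ for
$\ov r^G_X$. If $X$ is projective, push-forward to the point gives a map
$\deg:Q^G_*(X)\to\bL$, and $\deg(u)=\deg(\ov r(u))$.

\subsection{A finite-dimensional model}
\begin{lem}[{\cite[Theorem~3.4]{Kr2}}]\label{lem:torus}
Let $T=\G_m^n$ and let $t_1,\dots,t_n\in S(T)$ be the first Chern classes of
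the coordinate characters. For every $T$-scheme $X$, the forgetful map is
surjective with kernel $\sum_it_i\Omega^T_*(X)$.
\end{lem}
\begin{proof}
Take $U_j=(\A^j\setminus0)^n$. Put $M_j=\Omega_*(X\times^TU_j)$ and
$M=\Omega^T_*(X)$. The forgetful map is the surjection $M\to M_1$. Since
$U_j/T=(\P^{j-1})^n$, we have $t_i^jM_j=0$.

The complement of $U_j\times\A^n$ in $U_{j+1}$ is the union of the subvarieties
$Z_i$ on which the first $j$ coordinates of the $i$th factor vanish. The
restriction $M_{j+1}\to\Omega_*(X\times^TZ_i)$ is surjective, because the
vector bundle $Z_i\times\A^j$ is open in $U_{j+1}$. Its composite with the
push-forward is multiplication by $t_i^j$. By localization, the kernel of
$M_{j+1}\to M_j$ is therefore $\sum_it_i^jM_{j+1}$.

Let $x\in M$ be homogeneous with image zero in $M_1$. We can choose
inductively homogeneous elements $y_{ij}\in M$ such that
$x-\sum_{j\le l}\sum_it_i^jy_{ij}$ vanishes in $M_{l+1}$ for all $l$. The
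series $y_i=\sum_{j\ge1}t_i^{j-1}y_{ij}$ converge in $M$, and
$x=\sum_it_iy_i$.
\end{proof}

Fix an embedding $G\subset GL_n$ and put $Y=GL_n/G$. For a $G$-scheme $X$, put
$X'=GL_n\times^GX$. The fiber of $X'\to Y$ over the base point is $X$.
Restriction to the base point makes $\bL$ an $\Omega^*(Y)$-algebra.

\begin{prop}\label{prop:model}
There is a natural isomorphism
\[
Q^G_*(X)\cong\Omega_{*+\dim Y}(X')\otimes_{\Omega^*(Y)}\bL ,
\]
under which $\ov r^G_X$ is the restriction to the fiber $X$.
\end{prop}
\begin{proof}
Let $T\subset GL_n$ be the diagonal torus and let $c_i$ be the Chern classes of
the standard representation. Use good pairs for $GL_n$ with $U_1=GL_n$. Then
$X'\times^{GL_n}U_j=X\times^GU_j$, and $X'\times^TU_j$ is an iterated affine
bundle over the flag bundle of the standard vector bundle on this scheme. By
the projective bundle formula,
\[
\Omega_*(X'\times^TU_j)\cong
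\Omega_*(X\times^GU_j)\otimes_{\Z[c_1,\dots,c_n]}\Z[t_1,\dots,t_n].
\]
As $\Z[t_1,\dots,t_n]$ is a finite free module over $\Z[c_1,\dots,c_n]$, this
passes to the limit. Lemma~\ref{lem:torus}, applied to $X'$, now shows that
$\Omega^G_*(X)\to\Omega_{*+\dim Y}(X')$ is surjective with kernel
$\sum_ic_i\Omega^G_*(X)$. In particular $S(G)/(c_1,\dots,c_n)=\Omega^*(Y)$.
Since the $c_i$ lie in $I_G$, the proposition follows.
\end{proof}

\begin{cor}\label{cor:model}
$(i)$ The group $Q^G_*(X)$ and the map $\ov r^G_X$ are obtained from their
integral versions by tensoring with $\Lambda$.\\
$(ii)$ For closed invariant subschemes $Z_1,\dots,Z_s$ of $X$, the sequence
\[
\textstyle\bigoplus_iQ^G_*(Z_i)\to Q^G_*(X)\to
Q^G_*(X\setminus\bigcup_iZ_i)\to0
\]
is exact.\\
$(iii)$ Let $G$ act on itself by left translation. Then
$y\mapsto\ov r(y)|_{e\times X}$ is an isomorphism
$Q^G_{*+\dim G}(G\times X)\to\Omega_*(X)$.
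\end{cor}
\begin{proof}
Parts $(i)$ and $(ii)$ follow from the proposition, ordinary localization and
the right exactness of tensor products. For $(iii)$, the map
$(h,x)\mapsto[h,(e,x)]$ identifies $GL_n\times X$ with $(G\times X)'$. The
pull-back $\Omega_*(X)\to\Omega_{*+n^2}(GL_n\times X)$ is surjective because
$GL_n$ is open in an affine space. Restriction to $e\times X$ is a left
inverse, hence an inverse. Finally, $\Omega^*(Y)$ acts through
$\Omega^*(GL_n)=\bL$.
\end{proof}

\section{Annihilators of the kernel and the cokernel}
We fix a smooth projective $G$-scheme $P$ which contains $G$, with the left
translation action, as a dense open subset. We require that $P\setminus G$ is a
union of smooth invariant divisors $D_1,\dots,D_s$, which may be disconnected.
To obtain $P$, take the closure of $G\subset GL_n\subset\P^{n^2}$ and apply
functorial resolution and principalization \cite[Chapter~3]{Kollar}. Then blow
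up the strata of the boundary in the order of increasing dimension.

\subsection{Two test classes}
Embed $P$ equivariantly in the hyperplane $\P(V)$ of $Z_0=\P(V\oplus k)$, for
a representation $V$. For $1\le i\le s$, let $Z_i$ be the blow-up of $Z_0$
along $D_i$. The strict transform of $P$ in $Z_i$ is isomorphic to $P$, and it
meets the exceptional divisor transversally along $D_i$. We embed $P$
diagonally in $Z_0\times\dots\times Z_s$ and put
\[
X_0=(Z_0\times\dots\times Z_s)\setminus P .
\]
This is a smooth rational $G$-variety. The point $[0:1]\in Z_0$ defines a fixed
point $o\in X_0(k)$, and hence a class $[o]\in Q^G_0(X_0)$.

\begin{thm}\label{thm:ann}
$(i)$ An element $m\in\Lambda$ annihilates the cokernel of $\ov r^G_X$ for all
$X$ if and only if $m[e]=\ov r(u)$ for some $u\in Q^G_0(P)$.\\
$(ii)$ For $m\in\Lambda$, the following are equivalent.
\begin{enumerate}
\item[$(a)$] $m$ annihilates the kernel of $\ov r^G_X$ for all $X$.
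\item[$(b)$] $m[o]=0$ in $Q^G_0(X_0)$.
\item[$(c)$] $m=\deg(u)$ for some $u\in Q^G_0(P)$ whose restriction to
$Q^G_{-1}(D_i)$ is zero for every $i$.
\end{enumerate}
\end{thm}
\begin{proof}
Corollary~\ref{cor:model} gives an exact sequence
\begin{equation}\label{eqn:key}
\textstyle\bigoplus_iQ^G_*(D_i\times X)\to Q^G_*(P\times X)
\xrightarrow{\ \rho\ }\Omega_{*-\dim G}(X)\to0,
\end{equation}
where $\rho(y)=\ov r(y)|_{e\times X}$. For $u\in Q^G_0(P)$ and
$y\in Q^G_*(P\times X)$, let $u_\#(y)\in Q^G_*(X)$ be the push-forward of
$u\cdot y$ to $X$.

If $\ov r(u)=m[e]$, then $\ov r(u_\#(y))=m\rho(y)$. Since $\rho$ is surjective,
$m$ annihilates the cokernel. The converse follows by taking $X=P$. This proves
$(i)$.

Assume $(c)$. By the projection formula and \eqref{eqn:key}, $u_\#$ vanishes on
the kernel of $\rho$. If $\ov r(x)=0$, then $\rho(1_P\times x)=0$, and so
$mx=u_\#(1_P\times x)=0$. This gives $(a)$.

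The variety $Z_0\times\dots\times Z_s$ is smooth, projective and rational, so
$o$ is rationally equivalent on it to $e\in P(k)$. Thus $\ov r([o])=0$ on
$X_0$, and $(a)$ implies $(b)$.

Assume $(b)$. By Corollary~\ref{cor:model}$(ii)$, the class $m[o]$ on
$Z_0\times\dots\times Z_s$ is the push-forward of some $u\in Q^G_0(P)$. Hence
$\deg(u)=m$. For $i\ge1$, push this relation forward to $Z_i$, restrict it to
the exceptional divisor, and push it forward to $D_i$. The class $m[o]$ goes to
zero, as $o\notin D_i$. By transversality, the push-forward of $u$ goes to
$u|_{D_i}$. This gives $(c)$.
\end{proof}

\subsection{The torsion index}
The index $\ind(X)$ of a scheme over a field is the greatest common divisor of
the degrees of its closed points. Let $E$ be the generic fiber of $GL_n\to Y$.
It is a $G$-torsor over $k(Y)$, and we put $\tau(G)=\ind(E)$. The twist of a
$G$-scheme $X$ by a torsor $E_1$ is denoted by ${}^{E_1}X$. The following facts
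go back to Grothendieck \cite{Gro}; see also \cite[\S1]{Tot2} and
\cite[\S1]{Hau}.

\begin{lem}\label{lem:twist}
Let $\Lambda=\Z$ and let $X$ be a smooth projective $G$-scheme.\\
$(i)$ We have $\deg Q^G_0(X)=\ind({}^EX)\Z$.\\
$(ii)$ Let $z\in\ov r(Q^G_0(X))$ and let $E_1$ be a $G$-torsor over a field
$F\supset k$. There is $w\in\CH_0({}^{E_1}X)$ such that, for every extension
$F'/F$, every trivialization of $E_1$ over $F'$ identifies $w_{F'}$ with
$z_{F'}$. In particular, $z_F$ is fixed by $G(F)$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:model}, $\deg Q^G_0(X)$ is the image of
$\CH_{\dim Y}(X')$ in $\CH_{\dim Y}(Y)=\Z$. The subvarieties which contribute
are the closures of the closed points of the generic fiber ${}^EX$. This proves
$(i)$.

For $(ii)$, choose $v\in\CH_{\dim Y}(X')$ which restricts to $z$. Its pull-back
to $GL_n\times X$ is $1\times z$. By Hilbert's Theorem 90, $E_1$ is the fiber
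of $GL_n\to Y$ over an $F$-point. Let $w$ be the restriction of $v_F$ to the
fiber of $X'_F$ over that point. A trivialization is an element
$q\in E_1(F')\subset GL_n(F')$. It identifies $w_{F'}$ with the restriction of
$1\times z$ to $q\times X$, which is $z_{F'}$. The last assertion is the case
of the trivial torsor.
\end{proof}

\begin{cor}\label{cor:tau}
$(i)$ We have $\deg Q^G_0(P)=\tau(G)\Lambda$. The index of every $G$-torsor
over a field divides $\tau(G)$. In particular, $\tau(G)$ does not depend on the
embedding, and $\tau(G_L)$ divides $\tau(G)$ for every extension $L/k$.\\
$(ii)$ We have $\tau(G)=[G:G^0]\,\tau(G^0)$, where $[G:G^0]$ is the degree of
the finite scheme $G/G^0$.\\
$(iii)$ If $G$ is split with Borel subgroup $B$, then
$\deg Q^G_0(G/B)=\tau(G)\Lambda$. In this case $\tau(G)$ depends only on the
root datum of the derived group of the reductive quotient of $G$.
\end{cor}
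\begin{proof}
A zero-cycle on a smooth variety can be moved into any dense open subset. So
$\ind({}^{E_1}P)=\ind(E_1)$ for every torsor $E_1$, and $(i)$ follows from the
lemma. The scheme $E$ is also the generic $G^0$-torsor over $k(GL_n/G^0)$. This
field has degree $[G:G^0]$ over $k(Y)$, which gives $(ii)$.

Since $B$-torsors over fields are trivial, $E$ and ${}^E(G/B)$ have the same
index. Hence $\tau(G)$ generates the group of degrees of the zero-cycles in the
image of $\CH^*_G(G/B)=\Sym(\wh T)\to\CH^*(G/B)$, where $T\subset B$ is a
maximal torus and the coefficients are integral. This image depends only on the
image of $\wh T$ in ${\rm Pic}(G/B)$, and $(iii)$ follows.
\end{proof}

\section{Surjectivity of the forgetful map}
By Theorem~\ref{thm:ann}, we have to compare $[e]$ with the zero-cycles on $P$
which come from equivariant classes. We assume until Theorem~\ref{thm:surj}
that $G$ is connected. We fix a prime $p$ and take $\Lambda=\Z_{(p)}$. Put
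\[
\Gamma=G(k),\qquad A_m=\CH_0(P^m),\qquad
\delta_g=[g]-[e]\in A_1\quad(g\in\Gamma).
\]
The vanishing of an exterior product of zero-cycles does not depend on the
order of its factors. Call $w\in A_m$ {\sl nilpotent} if $w^{\times N}=0$ for
some $N$. A linear combination of nilpotent elements is nilpotent. The next
lemma is modelled on Dedekind's theorem on the independence of characters.

\begin{lem}\label{lem:dedekind}
Suppose that some $\delta_g$ is not nilpotent. Then there is a proper subgroup
$\Gamma_0\subset\Gamma$, containing every $g$ with $\delta_g=0$, with the
following property. If $\sum n_g[g]=0$ in $A_1$, then $\sum n_g\,g\Gamma_0=0$
in $\F_p[\Gamma/\Gamma_0]$.
\end{lem}
\begin{proof}
By Zorn's lemma, there is a non-empty subset $\Sigma\subset\Gamma$ which is
maximal with the property that all the products
$\delta_{h_1}\times\dots\times\delta_{h_l}$ with $h_i\in\Sigma$ are non-zero.
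Repetitions and the empty product are allowed. We call these products
{\sl monomials}. We call $w\in A_m$ {\sl negligible} if
$w^{\times N}\times\sigma=0$ for some $N\ge1$ and some monomial $\sigma$.

Expanding a high power of a sum shows that the negligible elements form a
submodule of $A_m$. They are stable under automorphisms of $P^m$ and under
exterior product with arbitrary elements. No monomial is negligible. By
maximality, $\delta_g$ is negligible exactly when $g\notin\Sigma$. Thus
$\Gamma_0=\Gamma\setminus\Sigma$ is the stabilizer of $[e]$ in the quotient of
$A_1$ by the negligible elements. It is a proper subgroup and contains every
$g$ with $\delta_g=0$.

Suppose that $\sum n_g[g]=0$. Since we can translate this relation by any
element of $\Gamma$, it is enough to show that $p$ divides
$n=\sum_{g\in\Gamma_0}n_g$. Let $h_1,\dots,h_l$ be the elements of $\Sigma$
which occur in the relation. For $J\subset\{1,\dots,l\}$, let
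$\iota_J:P\to P^l$ be the map whose $j$th component is the identity for
$j\in J$ and the constant $h_j$ otherwise. The homomorphism
$\psi=\sum_J(-1)^{|J|}\iota_{J*}:A_1\to A_l$ satisfies
\[
\psi([g])=(\delta_{h_1}-\delta_g)\times\dots\times(\delta_{h_l}-\delta_g).
\]
This is zero if $g$ is one of the $h_j$. If $g\in\Gamma_0$, it is congruent to
the monomial $\sigma=\delta_{h_1}\times\dots\times\delta_{h_l}$ modulo
negligible elements. Hence $n\sigma$ is negligible, and $n$ is not a unit of
$\Z_{(p)}$.
\end{proof}

\begin{thm}\label{thm:zero}
If $G$ is connected and $p$ does not divide $\tau(G)$, then
$\deg:\CH_0(P)\otimes\Z_{(p)}\to\Z_{(p)}$ is an isomorphism.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:tau} and Lemma~\ref{lem:twist}, there is $z\in A_1$ of
degree one such that $z_L$ is fixed by $G(L)$ for all extensions $L/k$. Put
$\epsilon=[e]-z$. Translating by $g$, we see that
\begin{equation}\label{eqn:eps}
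\epsilon_L=0\quad\Longrightarrow\quad
[g]=z_L=[e]\ \text{ for all } g\in G(L).
\end{equation}
The group $A_1$ is generated by the closed points of $G$, and each of them is
the norm of a rational point over its residue field. So it suffices to prove
that $\epsilon=0$.

Suppose that $\epsilon\ne0$. A cycle which vanishes over an algebraic extension
vanishes over a finite subextension. By Zorn's lemma, we may replace $k$ by an
algebraic extension and assume that $\epsilon\ne0$, while $\epsilon_L=0$ for
every finite extension $L\ne k$. Taking norms shows that $p$ divides $[L:k]$
for every such $L$. By Galois theory and Sylow's theorem, every finite
extension of $k$ has degree a power of $p$. By \eqref{eqn:eps}, a closed point
of $G$ with residue field $L\ne k$ has class $[L:k][e]$. Hence the map
$\Z_{(p)}[\Gamma]\to A_1$, $g\mapsto[g]$, is surjective.

We show that $\epsilon$ is not nilpotent. Write
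$\epsilon=\wt\epsilon\cdot[e]$, where $\wt\epsilon\in\Z_{(p)}[\Gamma]$ has
augmentation zero. Then $\wt\epsilon\cdot z=0$, so
$\wt\epsilon\cdot\epsilon=\epsilon$ and $\wt\epsilon^{\,m}\cdot[e]=\epsilon$
for all $m\ge1$. The closure of the graph of the multiplication $G^m\to G$ is a
correspondence. It induces a map $A_m\to A_1$ which takes $[(g_1,\dots,g_m)]$
to $[g_1\cdots g_m]$. This map takes $\epsilon^{\times m}$ to
$\wt\epsilon^{\,m}\cdot[e]=\epsilon\ne0$. As $\epsilon$ is a linear combination
of the $\delta_g$, one of these is not nilpotent.

Lemma~\ref{lem:dedekind} now gives a proper subgroup $\Gamma_0$ and a
$\Gamma$-equivariant map $A_1\to\F_p[\Gamma/\Gamma_0]$. The image of $z$ is
invariant and the sum of its coefficients is one. Therefore $\Gamma/\Gamma_0$
is finite, of cardinality prime to $p$.

On the other hand, let $g\in\Gamma$ have Jordan decomposition $g_sg_u$. The
element $g_s$ is central in its connected centralizer, so it lies in a
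$k$-torus $T\subset G$ ({\sl cf.} \cite[\S11, \S18]{Borel}). Let $L/k$ be a
finite extension which splits $T$. Its degree $q$ is a power of $p$. Consider
the morphism
\[
R_{L/k}(T_L)\times\A^1\to G,\qquad (x,c)\mapsto N_{L/k}(x)\exp(c\log g_u).
\]
Its source is open in an affine space. It takes $(1,0)$ to $e$ and $(g_s,q)$ to
$g^q$. Hence $[g^q]=[e]$, and $g^q\in\Gamma_0$. Applying this to the conjugates
of $g$, we see that every orbit of $g$ on $\Gamma/\Gamma_0$ has $p$-power
length. So $\Gamma$ acts on this finite set through a $p$-group. The action is
transitive and the cardinality is prime to $p$. This forces $\Gamma_0=\Gamma$,
a contradiction.
\end{proof}

We return to an arbitrary group $G$ and an arbitrary ring $\Lambda\ne0$.

\begin{thm}\label{thm:surj}
The map $\ov r^G_X$ is surjective for every $G$-scheme $X$ if and only if $G$
is connected and $\tau(G)\in\Lambda^\times$.
\end{thm}
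\begin{proof}
Assume surjectivity. For $X=P$, Corollary~\ref{cor:tau}$(i)$ gives
$\tau(G)\in\Lambda^\times$. For $X=G$, the image is generated over $\bL$ by the
fundamental class, by Corollary~\ref{cor:model}$(iii)$. Hence $\CH^0(G)$ is a
cyclic $\Lambda$-module, and $G$ is connected.

Conversely, let $G$ be connected. Consider the class of $[e]$ in the cokernel
of the integral map $\ov r^G_P$. By Theorem~\ref{thm:zero} and
Corollary~\ref{cor:tau}$(i)$, it vanishes after localization at any prime which
does not divide $\tau(G)$. So its order is finite and divides a power of
$\tau(G)$. By Theorem~\ref{thm:ann}$(i)$, this order annihilates all the
integral cokernels. We conclude by Corollary~\ref{cor:model}$(i)$.
\end{proof}

\section{Injectivity of the forgetful map}
\subsection{Case of split groups}
The following lemma is the counterpart of the results for split groups quoted
in the introduction. Its proof uses the familiar decomposition of the diagonal
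of the flag variety ({\sl cf.} \cite[\S2]{HML}).

\begin{lem}\label{lem:split}
If $G$ is split and $\tau(G)\in\Lambda^\times$, then $\ov r^G_X$ is injective
for all $X$.
\end{lem}
\begin{proof}
Let $T$ be a split maximal torus, let $B\supset T$ be a Borel subgroup, and let
$b_0$ be the base point of $\sB=G/B$. By homotopy invariance,
$\Omega^G_*(\sB\times X)\cong\Omega^T_*(X)$ up to a shift. Put
$A=Q^G_*(\sB)=S(T)/I_GS(T)$ and $J=I_TA$. The ideal $J$ is generated by
finitely many classes of codimension one, so it is nilpotent by
Proposition~\ref{prop:model}. By Lemma~\ref{lem:torus}, the map
$y\mapsto\ov r(y)|_{b_0\times X}$ induces an isomorphism
\begin{equation}\label{eqn:flag}
Q^G_*(\sB\times X)/JQ^G_*(\sB\times X)\cong\Omega_*(X).
\end{equation}

Take $X=\sB$. The map $\ov r:A\to\Omega_*(\sB)$ is surjective by
Theorem~\ref{thm:surj}. By \eqref{eqn:flag} and the nilpotence of $J$, the
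group $Q^G_*(\sB\times\sB)$ is generated by exterior products. Write the class
of the diagonal as $\sum a_i\times a'_i$. Then $v=\sum\deg(a'_iv)\,a_i$ for
every $v\in A$. The right side depends only on $\ov r(v)$, so
$A\cong\Omega_*(\sB)$.

Let $u\in A$ correspond to $[b_0]$. Then $Ju=0$ and $\deg(u)=1$. Now let $X$ be
arbitrary and suppose that $\ov r(x)=0$. By \eqref{eqn:flag}, $1\times x$ lies
in $JQ^G_*(\sB\times X)$. Hence $u\times x=u\cdot(1\times x)=0$, and pushing
forward to $X$ gives $x=0$.
\end{proof}

\subsection{The general case}
Let $\sX$ be the character group of a Borel subgroup of $G^0_{\ov k}$. Up to a
canonical isomorphism, it is independent of the Borel subgroup. So the group
$\Pi=G(\ov k)\rtimes\Gal(\ov k/k)$ acts on $\sX$, preserving the set of
dominant weights.

\begin{defn}
The group $G$ is {\sl of inner type} if $\Pi$ acts trivially on $\sX$.
\end{defn}

Let $G^{\rm red}$ be the quotient of $G^0$ by its unipotent radical. A
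connected group is of inner type exactly when $G^{\rm red}$ is an inner form of
a split group.

Let $L/k$ be a finite extension such that $H=G^0_L$ is split, and let $T$ be a
split maximal torus of $H$. A Borel subgroup containing $T$ identifies $\wh T$
with $\sX$. We regard $Z=(G/G^0)\times\Spec(L)$ as a finite \'etale $G$-scheme
over $k$. Since $(Z\times X)\times^GU=X_L\times^HU_L$ for every good pair, we
have
\begin{equation}\label{eqn:Z}
\Omega^G_*(Z\times X)=\Omega^H_*(X_L),\qquad\Omega^*_G(Z)=S(H),
\end{equation}
and likewise for Chow groups.

For a field $\F$, let $\fm$ be the augmentation ideal of the group algebra
$\F[\sX]$. We write $[\lambda]$ for its basis elements. Let
$\sR\subset\F[\sX]$ be the span of the formal characters of the
$k$-representations of $G$. For a dominant weight $\lambda$, let
$\ch(\lambda)\in\F[\sX]$ be the formal character of the irreducible
$H$-module $V_\lambda$ with highest weight $\lambda$.

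\begin{lem}\label{lem:dense}
Suppose that $\ov r^G_Z$ is injective, and let $\F$ be a residue field of
$\Lambda$. Then $\ch(\lambda)\in\sR+\fm^j$ for all dominant $\lambda$ and all
$j\ge1$.
\end{lem}
\begin{proof}
We have $\Omega^i(Z)=0$ for $i>0$. So the elements of $S(H)$ of positive
codimension lie in $I_GS(H)$. Passing to Chow rings, we get
$\CH^{>0}(BH)=\CH^{>0}(BG)\cdot\CH^*(BH)$. By induction on the degree,
$\CH^*(BG)\to\CH^*(BH)$ is surjective.

Hence $\CH^*(U/G)\to\CH^*(U_L/H)$ is surjective for every good pair $(V,U)$.
The Chow groups surject onto the graded pieces of the filtration of $K_0$ by
codimension of support, compatibly with flat pull-back. So
$K_0(U/G)\otimes\F\to K_0(U_L/H)\otimes\F$ is surjective. The representation
ring of $G$ surjects onto $K_0(U/G)$, by homotopy invariance and localization
in equivariant $K$-theory \cite{Tho}. Thus there is $\eta\in\sR$ such that
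$\ch(\lambda)-\eta$ vanishes in $K_0(U_L/T)\otimes\F$.

We choose $U$ as in \cite[\S1]{Tot1}. Let $\chi_1,\dots,\chi_l$ be a basis of
$\sX$. By Jouanolou's device, there is an affine variety $W$ which is a torsor
under a vector bundle on $(\P^{j-1}_L)^l$. It carries the pull-back of the
standard $T$-torsor. Take $(V,U)$ such that $V\setminus U$ has codimension
greater than $\dim W$. The vector bundle on $W$ associated with $V$ is globally
generated, so a general section avoids the subset associated with
$V\setminus U$. Such a section gives a map $W\to U_L/T$ which induces the
torsor. Therefore $\ch(\lambda)-\eta$ vanishes in
\[
K_0(W)\otimes\F=\F[\sX]/\big((1-[\chi_1])^j,\dots,(1-[\chi_l])^j\big),
\]
and so it lies in $\fm^j$.
\end{proof}

We recall a theorem of Tits \cite[\S\S3, 4, 7]{Tits}. Suppose that
$G^{\rm red}$ is the twist of a split group $G_{\rm s}$, with center $C$, by a
class $\xi\in H^1(k,G_{\rm s}/C)$. The boundary $\partial\xi\in H^2(k,C)$
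defines a homomorphism
\[
\beta:\sX\to\wh C\to\Br(k).
\]
Every irreducible $k$-representation of $G^{\rm red}$ becomes over $\ov k$ a
sum of copies of a single $V_\lambda$. The number of copies is the index of
$\beta(\lambda)$.

\begin{thm}\label{thm:inj}
The map $\ov r^G_X$ is injective for every $G$-scheme $X$ if and only if $G$ is
of inner type and $\tau(G)d(G)\in\Lambda^\times$.
\end{thm}
\begin{proof}
We first show that the conditions are sufficient. By
Corollary~\ref{cor:model}$(i)$, we may assume that $\Lambda$ is local. We can
then choose $L$ with $[L:k]\in\Lambda^\times$. By Corollary~\ref{cor:tau}, both
$\tau(H)$ and the degree $m=[G:G^0][L:k]$ of $f:Z\to\Spec(k)$ are units.

We claim that $f^*:\CH^*(BG)\to\CH^*_G(Z)=\CH^*(BH)$ is surjective. Each point
$z\in Z(\ov k)$ is fixed by $G^0_{\ov k}$. Restricting $a\in\CH^*_G(Z)$ to $z$,
and then to a Borel subgroup, gives an element
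$a(z)\in\Sym(\sX)\otimes\Lambda$. By transport of structure,
$a(\gamma z)=\gamma a(z)$ for $\gamma\in\Pi$. The group $\Pi$ acts transitively
on $Z(\ov k)$ and trivially on $\sX$, so $a(z)$ is independent of $z$. For the
base point $z_0$, we get
\[
(f^*f_*a)(z_0)=\sum_za(z)=m\,a(z_0).
\]
The map $a\mapsto a(z_0)$ is the restriction $\CH^*(BH)\to\CH^*(BT)$. It is
injective by the projection formula, because the flag variety of $H$ carries an
equivariant zero-dimensional class of degree one by
Corollary~\ref{cor:tau}$(iii)$. Hence $f^*f_*a=ma$, which proves the claim.

It follows that $\CH^*(Y)\to\CH^*(Z')$ is surjective. By the graded Nakayama
lemma over $\bL$, so is $\Omega^*(Y)\to\Omega^*(Z')$. By
Proposition~\ref{prop:model}, the $\bL$-module $S(H)/I_GS(H)$ is generated by
$1$. This means that $I_GS(H)=I_H$. So \eqref{eqn:Z} gives
$Q^G_*(Z\times X)=Q^H_*(X_L)$, and this group injects into $\Omega_*(X_L)$ by
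Lemma~\ref{lem:split}. If $\ov r^G_X(x)=0$, we conclude that $1_Z\times x=0$.
Pushing forward to $X$ gives $mx=0$, and hence $x=0$.

Conversely, assume that $\ov r^G_X$ is always injective.
Theorem~\ref{thm:ann}$(ii)$ with $m=1$ and Corollary~\ref{cor:tau}$(i)$ show
that $\tau(G)\in\Lambda^\times$. Let $\F$ be the residue field of a maximal
ideal of $\Lambda$. Since $\F[\sX]$ is a Noetherian domain,
$\bigcap_j\fm^j=0$. The group $\Pi$ preserves $\fm$ and fixes $\sR$ pointwise.
By Lemma~\ref{lem:dense}, it fixes every $\ch(\lambda)$. The highest weight has
coefficient one in $\ch(\lambda)$, so $\Pi$ fixes every dominant weight. These
generate $\sX$, and thus $G$ is of inner type.

It remains to show that if $\F$ has characteristic $p>0$, then $p$ does not
divide $d(G)$. The image of $\beta$ is a finitely generated torsion group, so
it is finite. Suppose that $p$ divides its order. Then there is a non-zero
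homomorphism $\phi:\sX\to\F_p$ which factors through $\beta$. Let $D$ be the
derivation of $\F[\sX]$ given by $D[\mu]=\phi(\mu)[\mu]$. All the weights of
$V_\lambda$ agree on $C$, so
\[
D\,\ch(\lambda)=\phi(\lambda)\,\ch(\lambda).
\]
If $\phi(\lambda)\ne0$, then $p$ divides the order of $\beta(\lambda)$, and
hence its index. The $G^0$-composition factors of a representation of $G$ are
irreducible representations of $G^{\rm red}$. By the theorem of Tits, $D$
therefore vanishes on $\sR$. As $D(\fm^j)\subset\fm^{j-1}$,
Lemma~\ref{lem:dense} gives $D\,\ch(\lambda)=0$ for all dominant $\lambda$. So
$\phi=0$, a contradiction.

Thus the image of $\beta$ has order prime to $p$, and it is killed by an
extension $k_1/k$ of degree prime to $p$. The group $C$ is a product of groups
of the form $\G_m$ and $\mu_a$. So $H^2(k_1,C)$ injects into
${\rm Hom}(\wh C,\Br(k_1))$, and $\partial\xi$ vanishes over $k_1$. Hence
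$\xi_{k_1}$ lifts to a $G_{\rm s}$-torsor. By Corollary~\ref{cor:tau}, the
index of this torsor divides $\tau(G_{\rm s})=\tau(H)$, which divides $\tau(G)$
and is prime to $p$. So $G^{\rm red}$ splits over an extension of $k$ of degree
prime to $p$. By the Levi decomposition, so does $G^0$.
\end{proof}

We can now answer the question of \cite[Remark~3.5]{Kr2} and its integral form.

\begin{cor}\label{cor:iso}
$(i)$ With rational coefficients, $\ov r^G_X$ is an isomorphism for all $X$ if
and only if $G$ is connected and of inner type.\\
$(ii)$ With integral coefficients, $\ov r^G_X$ is an isomorphism for all $X$ if
and only if $G$ is split and the derived group of $G^{\rm red}$ is a product of
groups $SL_a$ and $Sp_{2b}$.
\end{cor}
\begin{proof}
Part $(i)$ is immediate from Theorems~\ref{thm:surj} and~\ref{thm:inj}. The
groups listed in $(ii)$ have only trivial torsors over fields, so
$\tau(G)=d(G)=1$ and the two theorems apply.

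Conversely, suppose that $G$ is connected and of inner type, with
$\tau(G)=d(G)=1$. By Corollary~\ref{cor:tau}, the derived group of $G_{\rm s}$
has torsion index one. By a theorem of Grothendieck \cite{Gro}, a split
semisimple group of torsion index one is a product of groups $SL_a$ and
$Sp_{2b}$. In particular $H^1(k,G_{\rm s})$ is trivial. Since $d(G)=1$,
restriction and corestriction give $\partial\xi=0$. So $\xi$ lifts to
$H^1(k,G_{\rm s})$ and is trivial. Thus $G$ is split.
\end{proof}

By Theorem~\ref{thm:ann}, whenever injectivity fails for some $X$, it fails for
the smooth rational variety $X_0$. For instance, this happens with rational
coefficients for the anisotropic group $SO_2$ over the real numbers.

\section{The integral exponents}
In this section $\Lambda=\Z$. Let $\kappa(G)\ge0$ generate the ideal of the
integers which annihilate the kernel of $\ov r^G_X$ for all $X$. Define
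$\theta(G)\ge0$ in the same way from the cokernels. The order of an element is
understood to be zero if it is infinite.

\begin{thm}\label{thm:exp}
The integer $\kappa(G)$ is the order of $[o]$ in $Q^G_0(X_0)$, and $\theta(G)$
is the order of $[e]$ in the cokernel of $\ov r^G_P$. Both are multiples of
$\tau(G)$. Moreover:\\
$(i)$ $\kappa(G)\ne0$ if and only if $G$ is of inner type. In that case it has
the same prime factors as $\tau(G)d(G)$.\\
$(ii)$ $\theta(G)\ne0$ if and only if $G$ is connected. In that case it has the
same prime factors as $\tau(G)$.\\
$(iii)$ If $G$ is connected and rational over $k$, for instance if it is split,
then $\theta(G)=\tau(G)$.
\end{thm}
\begin{proof}
The first assertions follow from Theorem~\ref{thm:ann} and
Corollary~\ref{cor:tau}$(i)$. Let $\Lambda'$ be $\Q$ or $\Z_{(p)}$. It is flat
over $\Z$, and each exponent is the order of a single element. Hence the
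kernels, respectively the cokernels, with coefficients in $\Lambda'$ all vanish
exactly when $\kappa(G)$, respectively $\theta(G)$, is a unit of $\Lambda'$.
Now $(i)$ and $(ii)$ follow from Theorems~\ref{thm:inj} and~\ref{thm:surj}. If
$G$ is rational, then $\CH_0(P)=\Z[e]$, and $(iii)$ follows from
Corollary~\ref{cor:tau}$(i)$.
\end{proof}

We end by showing that $(iii)$ has no analogue for the kernel and does not
extend to all connected groups.

\subsection{Case of $PGL_3$}
\begin{exm}
Let $G=PGL_3$, so that $\tau(G)=3$. The ring $Q^G_*(G/B)$ surjects onto the
quotient $\ov S$ of $\Sym(\wh T)$ by the Weyl invariants of positive degree.
Write $\Sym(\wh T)=\Z[a,b]$, with the roots $a=x_1-x_3$ and $b=x_2-x_3$. The
invariants of degrees one to four are spanned by
\[
\gamma_2=a^2-ab+b^2,\qquad\gamma_3=(a+b)(2a-b)(a-2b),\qquad\gamma_2^2 .
\]
Indeed, these span the rational invariants and are primitive. Let
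$\varrho=(1+\sqrt{-3})/2$. The substitution $a=\varrho$, $b=1$ identifies each
component of positive degree of $\Z[a,b]/(\gamma_2)$ with $\Z[\varrho]$. It
takes $\gamma_3$ to $-3\sqrt{-3}$. So the component of $\ov S$ of degree four
is $\Z[\varrho]/(3\sqrt{-3})$, which has exponent $9$. As $\Omega^4(G/B)=0$,
this component is a quotient of a subgroup of the kernel of $\ov r^G_{G/B}$.
Therefore $9$ divides $\kappa(PGL_3)$.
\end{exm}

\subsection{Case of a non-split torus}
Let $k=\C(a,b)$ and $L=k(a^{1/4},b^{1/2})$, with Galois group
$\Delta=\Z/4\times\Z/2$. Put $R=R_{L/k}(\G_m)\times\G_m$. Let $\nu:R\to\G_m$ be
the character $\nu(x,y)=N_{L/k}(x)y^{-2}$.

\begin{prop}
The torus $G=\ker(\nu)$ has $\tau(G)=2$, and $4$ divides $\theta(G)$.
\end{prop}
\begin{proof}
Every $G$-torsor over a field $F$ is a fiber $\nu^{-1}(c)$ with
$c\in F^\times$, and it has a point over $F(\sqrt c)$. So $\tau(G)$ divides
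$2$. By Theorem~\ref{thm:exp}$(ii)$, it suffices to show that $2[e]$ is not in
the image of $\ov r^G_P$.

We first construct a Brauer class on $P$. The projection $G\to R_{L/k}(\G_m)$
is an isogeny whose kernel is generated by $\zeta=(1,-1)$. It gives an exact
sequence $0\to\Z[\Delta]\to\wh G\to\Z/2\to0$. Hence
$H^2(\Delta',\wh G)\cong H^2(\Delta',\Z/2)$ for all subgroups
$\Delta'\subset\Delta$. Let $\omega\in H^2(\Delta,\wh G)$ correspond to
$\chi_a\cup\chi_b$, where $\chi_a$ and $\chi_b$ are the characters of
$k(\sqrt a)$ and $k(\sqrt b)$. On a cyclic subgroup, these characters agree if
both are non-zero. Also $\chi_a^2=0$, because $\chi_a$ lifts to $\Z/4$. So
$\omega$ vanishes on all cyclic subgroups. By \cite[Proposition~9.5]{CTS}, such
a class defines an unramified element of $\Br(G)$, that is, an element
$\alpha\in\Br(P)$.

The value of $\alpha$ at $g\in G(F)$ is $\omega\cup g\in\Br(F)$. Thus $\alpha$
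is a homomorphism on points, is killed by $2$, and takes norms to
corestrictions. Its value $\alpha(\zeta)$ is the quaternion class $(a,b)\ne0$.
Since $\alpha$ pairs with $\CH_0(P_F)$, we also have the following.
\begin{enumerate}
\item If a zero-cycle $\sum n_ig_i$ on $G_F$ is rationally equivalent on $P_F$
to a multiple of $[e]$, then $\alpha$ vanishes on
$\prod N_{F(g_i)/F}(g_i)^{n_i}$.
\item If $\varphi:R_1\to G_F$ is a homomorphism from a quasi-trivial torus,
then $\alpha$ vanishes on $\varphi(R_1(F))$. Indeed, $R_1$ is open in an affine
space.
\end{enumerate}

Suppose that $2[e]$ is in the image of $\ov r^G_P$. Let $K=k(t)$ and
$E_1=\nu^{-1}(t)$. Lemma~\ref{lem:twist}$(ii)$ gives a zero-cycle
$w=\sum n_iq_i$ of degree two, which we may take to be supported on $E_1$. Put
\[
\sigma=\prod N_{K(q_i)/K}(q_i)^{n_i}\in R(K),\qquad
g=\sigma\cdot(1,t)\in G(K).
\]
We compute $\alpha(g)$ in two ways. Note that $g$ extends to a map $\P^1\to P$,
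so $\alpha(g)$ lies in $\Br(\P^1_k)=\Br(k)$.

Over $K(E_1)=k(R)$, the cycle $w$ is equivalent to twice the generic point
$q=(x,y)$. By (1), $\alpha(\sigma q^{-2})=0$. By (2), $\alpha$ vanishes on
$q^2\cdot(1,t)=(x^2,N_{L/k}(x))$. Since $k(R)$ is purely transcendental over
$k$, we get $\alpha(g)=0$.

We now pass to $k((t))$. For a finite extension $l/k$, every element of
$R(l((\pi)))$ is uniquely a product $\lambda(\pi)r_0r_1$. Here $\lambda$ is a
cocharacter defined over $l$, $r_0\in R(l)$, and $r_1\in R(l[[\pi]])$ reduces
to the identity. We call $r_0$ the leading coefficient. All three factors of
$g$ lie in $G$. The class $\alpha$ vanishes on the first by (2), and on the
third because it is a square. So $\alpha(g)=\alpha(\sigma_0)$, where $\sigma_0$
is the common leading coefficient of $g$ and $\sigma$.

Let $q$ be a closed point of $E_1$ over $k((t))$. Its residue field is
$l((\pi))$, where $\pi^j=ct$ for some $j\ge1$ and $c\in l^\times$, and
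$\deg q=j[l:k]$. Write $q=\lambda(\pi)r_0r_1$. The equation $\nu(q)=t$ gives
$\langle\nu,\lambda\rangle=j$ and $\nu(r_0)=c^{-1}$. The norm of $\pi$ to
$l((t))$ is $(-1)^{j-1}ct$. So the norm of $q$ to $k((t))$ has leading
coefficient $N_{l/k}(h)$, where
\[
h=\lambda(-1)^{j-1}\cdot\lambda(\nu(r_0))^{-1}r_0^j\in G(l).
\]
The formula $r\mapsto\lambda(\nu(r))^{-1}r^j$ defines a homomorphism
$R_l\to G_l$. By (2), $\alpha(h)=\alpha(\lambda(-1)^{j-1})$.

If $j$ is even, then $v\mapsto\lambda(v)\cdot(1,v)^{j/2}$ is a cocharacter of
$G_l$. Evaluating it at $-1$ and using (2), we get
$\alpha(h)=\frac j2\,\alpha(\zeta)_l$. If $j$ is odd, then $\alpha(h)=0$. In
this case the first component of $\lambda$ is an element of $\Z[\Delta]$ of odd
augmentation which is invariant under the $2$-group $\Gal(Ll/l)$. So
$L\subset l$, and $8$ divides $\deg q$. In both cases
\[
\alpha(N_{l/k}(h))=\tfrac12\deg(q)\cdot\alpha(\zeta).
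\]
Summing over the cycle $w$, which has degree two, we obtain
$\alpha(g)=\alpha(\zeta)\ne0$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} A. Ananyevskiy, N. Geldhauser, {\sl Chow rings of quasi-split
geometrically almost simple algebraic groups}, arXiv:2408.09390.
\bibitem{Borel} A. Borel, {\sl Linear algebraic groups}, second edition,
Springer, 1991.
\bibitem{Brion} M. Brion, {\sl Equivariant Chow groups for torus actions},
Transform. Groups {\bf 2} (1997), 225--267.
\bibitem{CTS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, {\sl Principal
homogeneous spaces under flasque tori: applications}, J. Algebra {\bf 106}
(1987), 148--205.
\bibitem{Graham} W. Graham, {\sl The forgetful map in rational $K$-theory},
Pacific J. Math. {\bf 236} (2008), 45--55.
\bibitem{Gro} A. Grothendieck, {\sl Torsion homologique et sections
rationnelles}, S\'eminaire C. Chevalley, Anneaux de Chow et applications, 1958,
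Expos\'e 5.
\bibitem{Hau} O. Haution, {\sl Essential $p$-dimension and Chern numbers},
arXiv:2608.08877.
\bibitem{HML} J. Heller, J. Malag\'on-L\'opez, {\sl Equivariant algebraic
cobordism}, J. Reine Angew. Math. {\bf 684} (2013), 87--112.
\bibitem{KR} A. Khan, C. Ravi, {\sl Equivariant generalized cohomology via
stacks}, arXiv:2209.07801.
\bibitem{KK} V. Kiritchenko, A. Krishna, {\sl Equivariant cobordism of flag
varieties and of symmetric varieties}, Transform. Groups {\bf 18} (2013),
391--413.
\bibitem{Kollar} J. Koll\'ar, {\sl Lectures on resolution of singularities},
Ann. of Math. Stud. {\bf 166}, Princeton, 2007.
\bibitem{Kr1} A. Krishna, {\sl Equivariant cobordism of schemes}, Doc. Math.
{\bf 17} (2012), 95--134.
\bibitem{Kr2} A. Krishna, {\sl Equivariant cobordism for torus actions},
arXiv:1010.6182 (2010).
\bibitem{Kr3} A. Krishna, {\sl Cobordism of flag bundles}, arXiv:1007.1083.
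\bibitem{Kr4} A. Krishna, {\sl Equivariant $K$-theory and higher Chow groups of
schemes}, arXiv:0906.3109.
\bibitem{LM} M. Levine, F. Morel, {\sl Algebraic cobordism}, Springer, 2007.
\bibitem{Mer} A. Merkurjev, {\sl Equivariant $K$-theory}, Handbook of
$K$-theory, Springer, 2005, 925--954.
\bibitem{Tho} R. Thomason, {\sl Algebraic $K$-theory of group scheme actions},
Ann. of Math. Stud. {\bf 113}, Princeton, 1987, 539--563.
\bibitem{Tits} J. Tits, {\sl Repr\'esentations lin\'eaires irr\'eductibles d'un
groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. {\bf 247}
(1971), 196--220.
\bibitem{Tot1} B. Totaro, {\sl The Chow ring of a classifying space}, Proc.
Sympos. Pure Math. {\bf 67} (1999), 249--281.
\bibitem{Tot2} B. Totaro, {\sl The torsion index of the spin groups}, Duke
Math. J. {\bf 129} (2005), 249--290.
\end{thebibliography}
\end{document}
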